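\documentclass[preprint,pre]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Stability of the Law of Error in Tsallis Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The law of error characterizes the $q$-Gaussian by requiring the sample mean to maximize the $q$-likelihood of every sample. We prove that this characterization is stable, for Borel densities on $\R^d$ and a single sample size $n\ge3$. For $q=1$, if the mean comes within $\varepsilon$ of the maximal log-likelihood with probability $1-\delta$, the density is within $C(\varepsilon^{1/2}+\delta^{1/(d+4)})$ of a Gaussian in $L^1$. The power $1/2$ is optimal. For $1<q<1+2/d$, a power estimate holds under a bound on two Tsallis entropies. If the mean is nearly optimal for every sample, we obtain a pointwise estimate with the best constant. For $q<1$ we find all nondegenerate solutions of the exact problem. They are $q$-Gaussian on a central ellipsoid but need not be so outside it.
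\end{abstract}

\maketitle

\section{Introduction}

When the escort second moments of a density $f$ on $\R^d$ are prescribed, the \textit{Tsallis entropy} \cite{Ts88}
\begin{equation}
S_q(f):=\frac{1-\int f(x)^q\,dx}{q-1}\qquad(q>0)
\end{equation}
is maximized by a \textit{$q$-Gaussian}, or Tsallis distribution \cite{PT99},
\begin{equation}
f(x)\propto\exp_q\left(-Q(x)\right).\label{qG}
\end{equation}
Here $Q$ is a positive definite quadratic form, and the $q$-exponential and $q$-logarithm are
\begin{equation}
\exp_q y:=\left[1+(1-q)y\right]_+^{\frac1{1-q}},\qquad \ln_q y:=\frac{y^{1-q}-1}{1-q},
\end{equation}
with the usual functions at $q=1$. The function (\ref{qG}) is integrable exactly when $q<1+2/d$.

Suyari and Tsukada \cite{ST05} reached the same distribution by maximum likelihood. They formed the likelihood with the $q$-product \cite{NLW03,Bo04} and considered differentiable densities on the line for which the sample mean is always a maximizer. Their argument was later carried over to other deformed products \cite{WS06,SSW09}. For $q=1$ the result is Gauss' law of error, whose hypotheses have been weakened repeatedly. Teicher \cite{Te61} removed differentiability by using the sample sizes $2$ and $3$ together, and Findeisen \cite{Fi82} weakened the regularity further. Multivariate versions are due to Marshall and Olkin \cite{MO93} and Stadje \cite{St93}. Azzalini and Genton \cite{AG07} showed that one sample size $n\ge3$ suffices under a differentiability assumption. Duerinckx, Ley and Swan \cite{DLS14} extended the theory to one-parameter group families.

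All these theorems assume that the mean is an \textit{exact} maximizer for \textit{every} sample. They give no information when the mean is only nearly optimal, or when rare samples are exceptions. Stability has been studied for other characterizations of the Gaussian, with mixed answers: Bernstein's theorem has stable forms \cite{MK22}, whereas Cram\'er's theorem is unstable in total variation \cite{BCG13}. To our knowledge, no stability estimate has been given for the law of error, even for $q=1$.

This paper gives such estimates. The main result is Theorem~\ref{T1}, with its nonextensive form in Theorem~\ref{T2}: near optimality of the mean for most samples forces $f$ to be close to a $q$-Gaussian in total variation. The proof rests on the observation that Gauss' hypothesis forces simultaneous equality in a Brascamp--Lieb inequality \cite{BL76} and in Barthe's reverse inequality \cite{Ba98}. Theorem~\ref{T3} gives the best pointwise estimate when no sample is exceptional. Theorem~\ref{T4} treats $q<1$, where the cut-off in the $q$-product changes the conclusion of \cite{ST05}.

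\section{Stability of Gauss' law of error}

We begin with the ordinary product, because the case $q>1$ will be reduced to it in Section IV.

Throughout, $f:\R^d\to[0,\infty)$ is a Borel probability density and $n\ge3$ is fixed. The observations are a true value plus independent errors with density $f$. By translation invariance we take the true value to be $0$. For a sample $x=(x_1,\dots,x_n)$ with mean $\bar x$, the log-likelihood is
\begin{equation}
\ell(\theta):=\sum_{i=1}^n\ln f(x_i-\theta)\in[-\infty,\infty).
\end{equation}
We call the mean \textit{$\varepsilon$-optimal} for $\ell$ if
\begin{equation}
\ell(\bar x)\ge\ell(\theta)-\varepsilon\quad\text{for all }\theta\in\R^d.\label{opt}
\end{equation}

\begin{theorem}\label{T1}
Let $\varepsilon,\delta\ge0$. Suppose that the mean of $n$ independent observations from $f$ is $\varepsilon$-optimal for $\ell$ with probability at least $1-\delta$. Then there is a centered Gaussian density $f_*$ such that
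\begin{equation}
\|f-f_*\|_1\le C\left(\varepsilon^{1/2}+\delta^{1/(d+4)}\right),\label{main}
\end{equation}
where $C$ depends only on $n$ and $d$.
\end{theorem}

No continuity, positivity, boundedness or moment of $f$ is assumed. The statement fails for $n=2$, where every even log-concave density satisfies (\ref{opt}) with $\varepsilon=0$. The power $\varepsilon^{1/2}$ cannot be improved, as we show at the end of Section IV.

The proof uses two known results.

(A) \textit{The sharpened Hausdorff--Young inequality} (Christ \cite[Theorem 1.1]{Ch14}). Let $1<p<2$, let $p'$ be the conjugate exponent, and put $A_p:=p^{1/2p}p'^{-1/2p'}$ and $\hat u(\xi):=\int e^{-2\pi ix\cdot\xi}u(x)\,dx$. There is $c=c(p,d)>0$ such that
\begin{equation}
\|\hat u\|_{p'}\le A_p^d-c\inf_G\|u-G\|_p^2\qquad\text{whenever }\|u\|_p=1.
\end{equation}
The infimum is over the functions $G(x)=ae^{-Q(x)+v\cdot x}$ with $a\in\mathbb C$, $v\in\mathbb C^d$ and $Q$ real positive definite. The constant $A_p^d$ is due to Beckner \cite{Be75}, and only these functions attain it \cite{Li90}.

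(B) \textit{Monotone transport} (Brenier and McCann; see \cite[Section 4]{Mc97} and \cite[Chapters 2 and 4]{Vi03}). Let $\gamma>0$ and $f$ be densities on $\R^d$. There is a finite convex function $\varphi$ whose gradient carries $\gamma$ to $f$, and
\begin{equation}
f(\nabla\varphi)\det D^2\varphi=\gamma\quad\text{a.e.},\label{MA}
\end{equation}
where $D^2$ is the Alexandrov second derivative. Moreover, for every finite convex $\Phi$ on a Euclidean space and every Borel $U\ge0$,
\begin{equation}
\int U(\nabla\Phi)\det D^2\Phi\le\int U.\label{area}
\end{equation}

Step 1 below adapts Barthe's transport argument \cite{Ba98}, with a random shift added to avoid the exceptional samples. Related ideas are the restricted Minkowski sums of Szarek and Voiculescu \cite{SV96} and the constrained couplings of Aras and Courtade \cite{AC22}. Step 2 applies (A) to a Brascamp--Lieb integral, as Christ \cite{Ch14} and Bennett and Christ \cite{BC26} do.

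\medskip
\begin{proof}
The constants $C,c>0$ in this proof depend only on $n$ and $d$. Put $p:=n/(n-1)$ and $u:=f^{1/p}$, so that $p'=n$ and $\|u\|_p=1$. Let
\begin{equation}
H:=\Big\{e\in(\R^d)^n:\sum_ie_i=0\Big\}
\end{equation}
carry its Euclidean measure. The orthogonal projection $P$ onto $H$ sends a sample to its residuals, $(Px)_i=x_i-\bar x$. For $t\in\R^d$ define
\begin{equation}
I(t):=\int_H\prod_iu(e_i+t)\,de=n^{d/2}u^{*n}(nt)=n^{d/2}\int\hat u(\xi)^ne^{2\pi int\cdot\xi}\,d\xi.
\end{equation}
The factor $n^{d/2}$ is the Jacobian of the coordinates $(e_1,\dots,e_{n-1})$. The last equality extends from Schwartz functions by the inequalities of Young and Hausdorff--Young. Since $n^{d/2}A_p^{dn}=p^{(n-1)d/2}=:Y$, we have
\begin{equation}
I(t)\le n^{d/2}\|\hat u\|_n^n\le Y.\label{upper}
\end{equation}
With $n$ different factors $u_i$, the integral is likewise bounded in modulus by $Y\prod_i\|u_i\|_p$.

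Let $\gamma$ be the centered Gaussian density on $\R^d$ with variance $1/p$ in each direction, and let $\gamma_H$ be the standard Gaussian density on $H$. For $w\in H$ and $s\in\R^d$,
\begin{equation}
\prod_i\gamma(w_i+s)^{1/p}=Ye^{-n|s|^2/2}\gamma_H(w).\label{gauss}
\end{equation}

\textit{Step 1: $I(0)$ is nearly maximal.} Whether (\ref{opt}) holds depends only on $Px$. The residuals for which it fails form the projection of a Borel subset of $H\times\R^d$, hence a Lebesgue measurable set. Adding a null set, we obtain a Borel set $B\subset H$ such that $Px\in B$ has probability at most $\delta$. With $U(e):=\prod_iu(e_i)$,
\begin{equation}
e^{\varepsilon}U(Py)\ge\prod_if(y_i)^{1/p}\qquad\text{whenever }Py\notin B.\label{good}
\end{equation}
Take $\varphi$ as in (B) and put
\begin{equation}
\mathcal B:=\left\{z\in(\R^d)^n:P(\nabla\varphi(z_1),\dots,\nabla\varphi(z_n))\in B\right\}.
\end{equation}
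The product measure $\nu:=\gamma^{\otimes n}$ satisfies $\nu(\mathcal B)\le\delta$.

Fix $s\in\R^d$ and consider the convex function $\Phi_s(w):=\sum_i\varphi(w_i+s)$ on $H$. For almost every $w\in H$, the function $\varphi$ is twice differentiable and satisfies (\ref{MA}) at every point $z_i:=w_i+s$. The matrices $M_i:=D^2\varphi(z_i)$ are then positive definite. We have $\nabla\Phi_s(w)=P(\nabla\varphi(z_i))_i$, and $D^2\Phi_s(w)$ is the compression to $H$ of the block diagonal matrix with blocks $M_i$. The compression of the inverse matrix to $H^\perp$ is $\frac1n\sum_iM_i^{-1}$. The Schur complement formula and the concavity of $\ln\det$ therefore give
\begin{equation}
\det D^2\Phi_s(w)=\det\Big(\frac1n\sum_iM_i^{-1}\Big)\prod_i\det M_i\ge\prod_i(\det M_i)^{1/p}.
\end{equation}
If $z\notin\mathcal B$, we combine this with (\ref{good}), (\ref{MA}) and (\ref{gauss}) to get
\begin{equation}
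e^\varepsilon U(\nabla\Phi_s(w))\det D^2\Phi_s(w)\ge Ye^{-n|s|^2/2}\gamma_H(w).
\end{equation}
Let $W$ have density $\gamma_H$. Integration over $w$ and (\ref{area}) yield
\begin{equation}
e^\varepsilon I(0)\ge Ye^{-n|s|^2/2}\Pr\left(W+(s,\dots,s)\notin\mathcal B\right).\label{fixeds}
\end{equation}

For fixed $s$ the vector $W+(s,\dots,s)$ lives on a $\nu$-null set, so we randomize $s$. Let $0<\eta\le1/2$, and let $S$ be an independent centered Gaussian vector with variance $\eta^2/n$ in each direction. Then $Z:=W+(S,\dots,S)$ is Gaussian, with variance $1$ along $H$ and $\eta^2$ along $H^\perp$. Its density $\pi$ relative to $\nu$ satisfies
\begin{equation}
\int\pi^2\,d\nu=\left[p(2-p)\right]^{-(n-1)d/2}\left[p\eta^2(2-p\eta^2)\right]^{-d/2}\le C\eta^{-d}.
\end{equation}
The integral is finite because $p<2$. By the Cauchy--Schwarz inequality, $\Pr(Z\in\mathcal B)\le C\delta^{1/2}\eta^{-d/2}$. Averaging (\ref{fixeds}) over $s=S$ gives
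\begin{equation}
e^\varepsilon I(0)\ge Y\left(1-\tfrac d2\eta^2-C\delta^{1/2}\eta^{-d/2}\right).
\end{equation}
We may assume $\delta\le1$. Choose $\eta=\frac12\delta^{1/(d+4)}$, or let $\eta\to0$ if $\delta=0$. The result is
\begin{equation}
I(0)\ge Y(1-D),\qquad D:=\varepsilon+C\delta^{2/(d+4)}.\label{lower}
\end{equation}
Two densities are always within $L^1$ distance $2$, so from now on we may assume that $D$ is small.

\textit{Step 2: approximation by a Gaussian.} By (\ref{lower}), (\ref{upper}) and (A),
\begin{equation}
1-D\le\Big(1-c\inf_G\|u-G\|_p^2\Big)^n.
\end{equation}
Hence some $G$ satisfies $\|u-G\|_p\le C\sqrt D$. For $D=0$ this is the equality case in (A). Since $u\ge0$, the bound persists, with another constant, when $G$ is replaced by $|G|/\|G\|_p$. The hypothesis and the conclusion of the theorem are invariant under invertible linear changes of variable. We may therefore assume that
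\begin{equation}
G(x)=\gamma(x-m)^{1/p}\quad\text{for some }m\in\R^d.
\end{equation}

\textit{Step 3: centering.} Write $u=G+h$ and expand the product in $I(t)$. By (\ref{gauss}) and the multilinear form of (\ref{upper}), uniformly in $t$,
\begin{equation}
I(t)=Ye^{-n|t-m|^2/2}+E(t)+O(D),\qquad E(t):=n^{1+d/2}\big(G^{*(n-1)}*h\big)(nt).
\end{equation}
The function $G^{*(n-1)}$ and its gradient have $L^n$ norms at most $C$. By H\"older's inequality, $E$ and $\nabla E$ are bounded by $C\sqrt D$. On the other hand, $I(m)-I(0)\le YD$ by (\ref{upper}) and (\ref{lower}). With $\mu:=\min\{1,|m|\}$ it follows that
\begin{equation}
\tfrac12\mu^2\le1-e^{-n|m|^2/2}\le CD+C\mu\sqrt D.
\end{equation}
Thus $\mu\le C\sqrt D$, and $|m|\le C\sqrt D$ because $D$ is small. Consequently $\|u-\gamma^{1/p}\|_p\le C\sqrt D$. Finally, $|a^p-b^p|\le p(a+b)^{p-1}|a-b|$ for $a,b\ge0$, so H\"older's inequality gives $\|f-\gamma\|_1\le C\sqrt D$. This is (\ref{main}).
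\end{proof}

\section{The $q$-product and the $q$-likelihood}

The \textit{$q$-product} \cite{NLW03,Bo04} of two positive numbers is
\begin{equation}
a\otimes_qb:=\left[a^{1-q}+b^{1-q}-1\right]^{\frac1{1-q}}
\end{equation}
if the bracket is positive. It is cut off to $0$ if the bracket is not positive or a factor vanishes. Whenever an iterated product is nonzero, its $q$-logarithm is the sum of the $q$-logarithms of its factors. The product is associative on $[0,1]$, but the cut-off can destroy associativity for larger factors. We therefore define the likelihood through the sum
\begin{equation}
\ell_q(\theta):=\sum_{i=1}^n\ln_qf(x_i-\theta).
\end{equation}
This sum is used in the proof in \cite{ST05}, and its maximizer is the maximum L$q$-likelihood estimator \cite{FY10}.

For $q\ge1$ we have $\ln_q0=-\infty$. We work with $\ell_q$ directly and define $\varepsilon$-optimality for $\ell_q$ as in (\ref{opt}). For $0<q<1$ the cut-off matters, and we put
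\begin{equation}
L_q(\theta):=\begin{cases}\exp_q\ell_q(\theta)&\text{if }f(x_i-\theta)>0\text{ for all }i,\\0&\text{otherwise.}\end{cases}\label{Lq}
\end{equation}
If $f\le1$, the likelihood $f(x_1-\theta)\otimes_q\cdots\otimes_qf(x_n-\theta)$ of \cite{ST05} has $q$-logarithm $\ell_q$ for $q\ge1$, and it equals (\ref{Lq}) for $q<1$.

\section{Stability of the nonextensive law of error}

We keep the sampling model of Section II and replace $\ell$ by $\ell_q$. For $q>1$ the value of $\varepsilon$ depends on the unit of length. We fix the scale by bounding the Tsallis entropies $S_{1-\kappa}$ and $S_{1+\kappa}$.

\begin{theorem}\label{T2}
Let $1<q<1+2/d$ and $0<\kappa<1-d(q-1)/2$, and assume
\begin{equation}
\int\left(f^{1-\kappa}+f^{1+\kappa}\right)dx\le M.\label{ent}
\end{equation}
Suppose that the mean of $n$ independent observations from $f$ is $\varepsilon$-optimal for $\ell_q$ with probability at least $1-\delta$. Then there is a $q$-Gaussian density $f_*$ such that
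\begin{equation}
\|f-f_*\|_1\le C(\varepsilon+\delta)^a,\qquad a:=\frac{\kappa}{(d+4)(n+2q+\kappa)},
\end{equation}
where $C$ depends only on $n,d,q,\kappa,M$. If $\varepsilon=\delta=0$, then $f$ is almost everywhere a $q$-Gaussian even without (\ref{ent}).
\end{theorem}

Every $q$-Gaussian satisfies (\ref{ent}) with some $M$, for each $\kappa$ in the stated range.

\medskip
\begin{proof}
Put $\alpha:=1/(q-1)$ and $\sigma:=f^{1-q}\in(0,\infty]$, so that $f=\sigma^{-\alpha}$. For $\mu>0$,
\begin{equation}
e^{-\mu\sigma}\le(\alpha/e\mu)^\alpha f.\label{dom}
\end{equation}
Hence $Z_\mu:=\int e^{-\mu\sigma}$ is finite and positive, and $f_\mu:=e^{-\mu\sigma}/Z_\mu$ is a density. We have $\ln f_\mu=(\mu/\alpha)\ln_qf+\text{const}$. Thus the mean is $\varepsilon$-optimal for $\ell_q$ exactly when it is $(\mu\varepsilon/\alpha)$-optimal for the ordinary log-likelihood of $f_\mu$.

If $\varepsilon=\delta=0$, Theorem~\ref{T1} and (\ref{dom}) give $\sigma=c_0+Q$ a.e., with $c_0\ge0$ and $Q$ positive definite. Since $Q^{-\alpha}$ is never integrable, $c_0>0$, and $f$ is a $q$-Gaussian.

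Otherwise put $\omega:=\varepsilon+\delta$, which we may assume to be small. Define the large number $K$ by
\begin{equation}
K^{n+2q+\kappa}=\omega^{-1/(d+4)},
\end{equation}
so that $K^{-\kappa}=\omega^a$. Take $\mu:=K^{-1/\alpha}$.

\textit{Step 1: a truncated $q$-Gaussian.} By (\ref{ent}), the set $\{1/K\le f\le K\}$ has probability at least $1-MK^{-\kappa}\ge1/2$. Its volume is therefore at least $1/(2K)$, and $\mu\sigma\le1$ on it. Together with (\ref{dom}), this gives
\begin{equation}
\frac1{2eK}\le Z_\mu\le CK,\qquad f_\mu\le CK^2f.
\end{equation}
The exceptional samples thus have probability at most $CK^{2n}\delta$ under $f_\mu$. Apply Theorem~\ref{T1} to $f_\mu$ and multiply by $Z_\mu$. We obtain $\tau=c_0+Q$, with $c_0\in\R$ and $Q$ positive definite, such that
\begin{equation}
\|e^{-\mu\sigma}-e^{-\mu\tau}\|_1\le CK^{n+1}\omega^{1/(d+4)}.\label{expclose}
\end{equation}

Let $h:=\tau^{-\alpha}$ where $\tau>0$, and $h:=\infty$ elsewhere. Put $\chi(y):=(\min\{y,K\}-1/K)_+$. Then $\chi(f)$ and $\chi(h)$ arise from $e^{-\mu\sigma}$ and $e^{-\mu\tau}$ by applying one and the same function of $v=e^{-\mu s}$. This function varies only for $K^{-1/\alpha}\le s\le K^{1/\alpha}$, where its derivative is
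\begin{equation}
\frac{\alpha s^{-\alpha-1}}{\mu v}\le e\alpha K^{2q-1}.
\end{equation}
So (\ref{expclose}) implies $\|\chi(f)-\chi(h)\|_1\le CK^{-\kappa}$. We also have $y-\chi(y)=(y-K)_++\min\{y,1/K\}$, while (\ref{ent}) gives
\begin{equation}
\int(f-L)_++\int\min\{f,1/L\}\le ML^{-\kappa}\qquad(L>0).\label{tails}
\end{equation}
Therefore
\begin{equation}
\|f-\chi(h)\|_1\le CK^{-\kappa}\le\tfrac14.\label{trunc}
\end{equation}

\textit{Step 2: removing the truncation.} Put $\lambda:=d/(2\alpha)$, so that $\kappa<1-\lambda$. The volume $N(y)$ of $\{h>y\}$ is a constant multiple of $(y^{-1/\alpha}-c_0)_+^{d/2}$. Suppose that
\begin{equation}
2/K\le y_0\le K,\qquad\sup h\ge2^\alpha y_0.\label{y0}
\end{equation}
Then $c_0\le\frac12y_0^{-1/\alpha}$, and so $N(y)\le2^{d/2}(y_0/y)^\lambda N(y_0)$ for $y\le y_0$. Also $\chi(h)\ge y_0/2$ on $\{h>y_0\}$, so (\ref{trunc}) gives $y_0N(y_0)\le3$. Hence (\ref{y0}) implies
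\begin{equation}
\int\min\{h,L\}=\int_0^LN(y)\,dy\le C_1(L/y_0)^{1-\lambda}\qquad(0<L\le y_0),\label{layer}
\end{equation}
with $C_1$ depending only on $d$ and $q$.

Let $L_0:=(4M)^{1/\kappa}$. By (\ref{tails}) and (\ref{trunc}), $\int\min\{h,L_0\}\ge1/2$. Choose a constant $y_1\ge L_0$ with $C_1(L_0/y_1)^{1-\lambda}<1/2$. Then (\ref{layer}) fails for $y_0=y_1$ and $L=L_0$, so $\sup h<2^\alpha y_1\le K$. In particular $c_0>0$, and $h$ is a multiple of a $q$-Gaussian.

Next, $\int(f-1/L_0)_+\ge3/4$ by (\ref{tails}), so (\ref{trunc}) forces $\sup h>1/L_0$. We may therefore use (\ref{layer}) with $y_0=2^{-\alpha}/L_0$ and $L=1/K$:
\begin{equation}
\|h-\chi(h)\|_1=\int\min\{h,1/K\}\le CK^{-(1-\lambda)}\le CK^{-\kappa}.
\end{equation}
Thus $\|f-h\|_1\le C\omega^a$. Normalizing $h$ at most doubles this distance.
\end{proof}

\medskip
If no sample is exceptional, the entropy bound is unnecessary, and the estimate becomes pointwise and independent of the dimension.

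\begin{theorem}\label{T3}
Let $q\ge1$, and suppose that the mean is $\varepsilon$-optimal for $\ell_q$ for every sample of size $n$. Then $f>0$ everywhere, and $\ln_qf=-Q+g$ with a unique positive definite quadratic form $Q$ such that
\begin{equation}
|g(x)-g(y)|\le\frac{nQ(x-y)+\varepsilon}{n-2}\qquad(x,y\in\R^d).\label{sharp}
\end{equation}
In particular,
\begin{equation}
\left|\ln_qf(x)-\ln_qf(0)+Q(x)\right|\le\frac{2\sqrt{n\varepsilon Q(x)}+\varepsilon}{n-2}.\label{point}
\end{equation}
Conversely, if (\ref{sharp}) holds with denominator $n$, the mean is $\varepsilon$-optimal for every sample. For each $n\ge3$ and $1\le q<1+2/d$, the factor $1/(n-2)$ in (\ref{sharp}) is best possible.
\end{theorem}

\begin{proof}
With $\rho:=-\ln_qf$, the hypothesis reads
\begin{equation}
\sum_i\rho(x_i-\bar x)\le\sum_i\rho(x_i)+\varepsilon\qquad\text{for all }x_1,\dots,x_n.\label{rho}
\end{equation}

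\textit{Step 1: local boundedness.} Samples with equal entries show that $\rho(0)$ is finite and $\rho\ge\rho(0)-\varepsilon/n$. Samples $(a,b,\dots,b)$ then show that if $\rho$ is bounded on a set $T$, it is bounded on $\frac{n-1}n(T-T)$. Some such $T$ has positive measure, and by Steinhaus' theorem $T-T$ contains a ball about $0$. Each repetition of the argument multiplies the radius by $2(n-1)/n>1$. So $\rho$ is finite and locally bounded.

\textit{Step 2: the quadratic form.} Fix $t$ and put $w_t(a):=\rho(a+t)-\rho(a)$. By (\ref{rho}),
\begin{equation}
\sum_iw_t(a_i)\ge-\varepsilon\ \text{ if }\sum_ia_i=0,\qquad\sum_iw_t(a_i)\le\varepsilon\ \text{ if }\sum_ia_i=-nt.\label{two}
\end{equation}
Suppose $a+b=a'+b'+nt$. Complete both pairs by the entry $-a-b$ and $n-3$ zeros, and subtract the two inequalities. This gives $w_t(a')+w_t(b')\le w_t(a)+w_t(b)+2\varepsilon$. In particular,
\begin{equation}
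w_t(-nt)-2\varepsilon\le w_t(x)+w_t(y)-w_t(x+y)\le w_t(nt)+2\varepsilon.
\end{equation}
By Hyers' theorem \cite{Hy41}, a function with bounded Cauchy difference is the sum of an additive function and a bounded one. Thus $w_t-A(\cdot,t)$ is bounded for some additive $A(\cdot,t)$, which is linear because it is locally bounded.

Sum the identity $w_t(a+s)-w_t(a)=w_s(a+t)-w_s(a)$ over $a=jt+ks$ with $0\le j,k<N$. Both sides telescope, giving $N^2A(s,t)=N^2A(t,s)+O(N)$. Hence $A$ is symmetric and bilinear. Put $Q(x):=\frac12A(x,x)$ and $g:=Q-\rho$.

\textit{Step 3: the estimate.} The function
\begin{equation}
v(a):=g(a)-g(a+t)=w_t(a)-A(a,t)-Q(t)
\end{equation}
is bounded, and it satisfies (\ref{two}) with $\varepsilon$ replaced by $\beta:=nQ(t)+\varepsilon$. The first $n-1$ entries in (\ref{two}) can be chosen freely. Hence $v_-:=\inf v$ and $v_+:=\sup v$ satisfy
\begin{equation}
(n-1)v_-+v_+\ge-\beta,\qquad(n-1)v_++v_-\le\beta.
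\end{equation}
Elimination gives $-\beta/(n-2)\le v_-\le v_+\le\beta/(n-2)$, which is (\ref{sharp}). It also shows that $nQ(t)+\varepsilon\ge0$ for all $t$, so $Q\ge0$. If $Q(t)=0$ for some $t\ne0$, then (\ref{sharp}) bounds $f$ away from zero on each line parallel to $t$, contradicting integrability.

Dividing $[0,x]$ into $N$ equal parts, we obtain
\begin{equation}
(n-2)|g(x)-g(0)|\le nQ(x)/N+N\varepsilon.
\end{equation}
For $x\ne0$ take $N=\lceil(nQ(x)/\varepsilon)^{1/2}\rceil$, or let $N\to\infty$ if $\varepsilon=0$. This proves (\ref{point}), which determines $Q$ uniquely.

The converse follows from the identity $\sum_iQ(e_i+t)-\sum_iQ(e_i)=nQ(t)$ for $e\in H$.

\textit{Step 4: optimality.} Let $x^1$ denote the first coordinate, and take $Q(x)=|x|^2$ and $g(x)=-k|x^1|$ with $k>0$. If $e\in H$, at least one $e_i^1$ is zero or has the sign of $t^1$. Hence $\sum_i(|e_i^1|-|e_i^1+t^1|)\le(n-2)|t^1|$, and (\ref{rho}) holds for $Q-g$ with
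\begin{equation}
\varepsilon=\max_{s\ge0}\left[(n-2)ks-ns^2\right]=\frac{(n-2)^2k^2}{4n}.\label{eps}
\end{equation}
Equality holds in (\ref{sharp}) at $y=0$ and $x=((n-2)k/(2n),0,\dots,0)$. For the density proportional to $\exp_q(-|x|^2-k|x^1|)$, the function $-\ln_qf$ is an increasing affine function of $Q-g$. Such a transformation scales both sides of (\ref{sharp}) equally.
\end{proof}

\medskip
The last example also shows that the power $\varepsilon^{1/2}$ in Theorem~\ref{T1} is optimal. Let $F_{k,\beta}$ be the density on $\R$ proportional to $e^{-\beta y^2-k|y|}$. The map $(k,\beta)\mapsto F_{k,\beta}$ is continuously differentiable into $L^1$. Its partial derivatives at $(0,1)$ are linearly independent, because $1$, $|y|$ and $y^2$ are. So $\|F_{k,1}-F_{0,\beta}\|_1\ge ck$ for small $k$ and $\beta$ near $1$, and for other $\beta$ the distance is bounded below. For $q=1$ the example has first marginal $F_{k,1}$, with $\delta=0$ and $\varepsilon$ given by (\ref{eps}). Its distance from every centered Gaussian is therefore at least $c\sqrt\varepsilon$.

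\section{The law of error with a cut-off}

For $0<q<1$, the likelihood (\ref{Lq}) vanishes identically for widely spread samples, and such samples impose no condition on $f$. It may even vanish for all samples. We call $f$ \textit{nondegenerate} if $L_q(0)>0$ on a set of samples of positive Lebesgue measure. When $f(0)>0$, put
\begin{equation}
b:=n\ln_qf(0)+\frac1{1-q},\qquad r(x):=\ln_qf(0)-\ln_qf(x),
\end{equation}
with the convention $r(x):=\infty$ where $f(x)=0$.

\begin{theorem}\label{T4}
Let $0<q<1$ and let $f$ be nondegenerate. The mean maximizes $L_q$ for every sample of size $n$ if and only if $f(0)>0$, $b>0$, and there is a positive definite quadratic form $Q$ such that, with $s:=\sqrt{Q(x)}$,
\begin{equation}
r(x)=s^2\ \text{ for }s<s_0,\qquad r(x)\ge b-(n-1)(s_1-s)_+^2\ \text{ for }s\ge s_0.\label{class}
\end{equation}
Here $s_0:=\sqrt{(n-1)b/n}$ and $s_1:=\sqrt{nb/(n-1)}$.
\end{theorem}

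Thus $f$ is a multiple of a $q$-Gaussian on the ellipsoid $\Omega:=\{Q<s_0^2\}$. Outside $\Omega$ it is subject only to an upper bound.

\medskip
\begin{proof}
Suppose first that the mean is always a maximizer. Nondegeneracy and samples with equal entries show that $f(0)=\max f$ and $b>0$. In particular $r\ge0$. Since $L_q(0)=[(1-q)(b-\sum_ir(x_i))]_+^{1/(1-q)}$, the maximum property is equivalent to
\begin{equation}
\sum_ir(x_i)<b\quad\Longrightarrow\quad\sum_ir(x_i-\bar x)\le\sum_ir(x_i).\label{loc}
\end{equation}
For the sample $(x,0,\dots,0)$ this says
\begin{equation}
r\left(\tfrac{n-1}nx\right)+(n-1)\,r\left(-\tfrac xn\right)\le r(x)\qquad\text{if }r(x)<b.\label{one}
\end{equation}

\textit{Step 1: continuity at the origin.} By nondegeneracy, $\{r<b/n\}$ has positive measure. Iterating $r(-x/n)\le r(x)/(n-1)$, we see that $T:=\{r<\eta\}$ has positive measure for every $\eta>0$. If $\eta<b/n$, samples $(a,a',\dots,a')$ from $T$ give $r\le n\eta$ on $\frac{n-1}n(T-T)$. This set is a neighborhood of $0$ by Steinhaus' theorem. Hence $r(x)\to0$ as $x\to0$, and (\ref{loc}) applies to all samples near $0$.

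\textit{Step 2: $r$ is quadratic near the origin.} Take independent small random vectors $\zeta_2,\dots,\zeta_n$ with a common smooth, compactly supported density. Subtract their mean to obtain $\xi_2,\dots,\xi_n$. These sum to zero and, since $n\ge3$, have a common smooth density. So $\tilde r(y):=\mathbb E\,r(y+\xi_2)$ is smooth near $0$.

For small $x$ and $t$ put $y:=-x/(n-1)$. Apply (\ref{loc}) to the translate by $t$ of $(x,y+\xi_2,\dots,y+\xi_n)$ and take expectations:
\begin{equation}
r(x+t)-r(x)\ge-(n-1)\left[\tilde r(y+t)-\tilde r(y)\right]\ge\psi(x)\cdot t-C|t|^2,
\end{equation}
where $\psi(x):=-(n-1)\nabla\tilde r(y)$ is smooth. Replacing $(x,t)$ by $(x+t,-t)$ gives the upper bound $\psi(x)\cdot t+C|t|^2$. Therefore $\nabla r=\psi$, and $r$ is smooth near $0$.

The classical argument now applies. By (\ref{loc}), $\sum_i\nabla r(e_i)=0$ for small $e\in H$. In particular $\nabla r(0)=0$. Differentiation along $(v,-v,0,\dots,0)$ gives $D^2r(e_1)=D^2r(e_2)$, and $e_1,e_2$ are independent variables because $n\ge3$. Hence $r=Q$ near $0$ for a quadratic form $Q\ge0$.

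\textit{Step 3: $r=Q$ on $\Omega$.} Put $g:=r-Q$ and $\Omega_R:=\Omega\cap\{|x|<R\}$, and suppose that $g=0$ on $\Omega_R$. For $x\in\Omega_{(n-1)R}$, the point $y:=-x/(n-1)$ lies in $\Omega_R$, and
\begin{equation}
Q(x)+(n-1)Q(y)=\tfrac n{n-1}Q(x)<b.
\end{equation}
Choose $\eta>0$ smaller than the gap in this inequality, and a sufficiently small ball $V$ about $x$. For $x',x''\in V$ put $y':=-x'/(n-1)$, and translate $(x',y',\dots,y')$ by $x''-x'$. If $g(x'')<\eta$, then (\ref{loc}) applies to this sample and yields
\begin{equation}
g(x')\le g(x'')+nQ(x'-x'').
\end{equation}
We can take $V$ so small that $nQ<\eta$ on $V-V$. If $g$ has a zero in $V$, it follows that $g<\eta$ on $V$. Then $|g(x')-g(x'')|\le nQ(x'-x'')$ throughout $V$, which forces $g$ to be constant, hence zero, on $V$.

The zero set of $g$ is therefore open and closed in the convex set $\Omega_{(n-1)R}$, so it is the whole set. Iteration gives $r=Q$ on $\Omega$. The form $Q$ is positive definite, since otherwise $f$ would be bounded away from zero on a set of infinite volume.

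\textit{Step 4: the outer bound.} Write $\|x\|:=\sqrt{Q(x)}$, and note that $s_0=\frac{n-1}ns_1$. Let $s_0\le s=\|x\|<s_1$, and put $y:=-\lambda x/s$ with $0\le\lambda<s_1-s$. Then $y$ and all residuals of $(x,y,\dots,y)$ lie in $\Omega$. The values of $r$ at the residuals sum to $\frac{n-1}n(s+\lambda)^2<b$. So, whether or not the premise of (\ref{loc}) holds,
\begin{equation}
r(x)+(n-1)\lambda^2\ge\tfrac{n-1}n(s+\lambda)^2.
\end{equation}
Letting $\lambda\uparrow s_1-s$ proves (\ref{class}) for $s<s_1$.

Suppose next that $r(x)<b$ at a point with $\|x\|\ge s_1$. By (\ref{one}) we may shrink $x$ repeatedly by the factor $\frac{n-1}n$ until $s_1\le\|x\|<\frac n{n-1}s_1$, keeping $r(x)<b$. The bound just proved gives $r(\frac{n-1}nx)\ge b-b/n$. Also $-x/n\in\Omega$, because $n\le(n-1)^2$, and so $(n-1)r(-x/n)\ge b/n$. These two bounds contradict (\ref{one}). This completes the proof of (\ref{class}).

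\textit{Step 5: sufficiency.} Assume (\ref{class}) and $\sum_ir(x_i)<b$. We claim that
\begin{equation}
\Sigma:=\sum_iQ(x_i-\bar x)\le\sum_ir(x_i).\label{claim}
\end{equation}
This is clear if all $x_i$ lie in $\Omega$. Outside $\Omega$ we have $r\ge b-b/n>b/2$, so at most one point, say $x_1$, lies there. Let $y$ be the mean of the other points. Put $s:=\|x_1\|$, $\lambda:=\|y\|$ and $\Sigma':=\sum_{i\ge2}Q(x_i-y)$. Then
\begin{equation}
\sum_ir(x_i)=r(x_1)+(n-1)\lambda^2+\Sigma',\qquad\Sigma\le\tfrac{n-1}n(s+\lambda)^2+\Sigma'.
\end{equation}
The first sum is less than $b$, so (\ref{class}) forces $\lambda<s_1-s\le s/(n-1)$. The function $\lambda\mapsto(s+\lambda)^2/n-\lambda^2$ increases on $[0,s/(n-1)]$. Hence
\begin{equation}
\tfrac{n-1}n(s+\lambda)^2-(n-1)\lambda^2\le b-(n-1)(s_1-s)^2\le r(x_1),
\end{equation}
which proves (\ref{claim}). Since the residuals sum to zero, $Q(x_i-\bar x)\le\frac{n-1}n\Sigma<s_0^2$ for each $i$. Thus $\sum_ir(x_i-\bar x)=\Sigma$, and (\ref{claim}) is (\ref{loc}).
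\end{proof}

\medskip
The lower bound in (\ref{class}) never exceeds $s^2$. Consequently we may multiply $\exp_q(-Q)$ by any smooth function with values in $[0,1]$ that equals $1$ on $\Omega$ and vanishes near the edge of the support. A dilation then normalizes the product. This gives smooth densities that satisfy the hypothesis of \cite[Theorem 2]{ST05} for the given $n$ and are not $q$-Gaussians. The argument of \cite{ST05} does not detect them, because it uses $\ln_qL_q=\ell_q$, which fails at the cut-off.

The conclusion of \cite{ST05} is recovered for nondegenerate $f$ if $f(0)=1$ and the hypothesis holds for all $n\ge3$. In that case $b=1/(1-q)$ for every $n$, and Step 1 shows that nondegeneracy for one $n$ implies it for all. Letting $n\to\infty$ in (\ref{class}) gives $f=\exp_q(-Q)$ everywhere.

\section{Conclusion}

For $q\ge1$ the law of error needs neither exact maximization nor the use of every sample. Near optimality of the mean with high probability, at one sample size $n\ge3$, already places the error density close to a $q$-Gaussian in total variation. This holds for every Borel density when $q=1$, and under an entropy bound when $1<q<1+2/d$. If every sample is used, the deviation obeys a pointwise estimate with the best constant. For $q<1$, the cut-off confines the characterization to an explicit ellipsoid.

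We do not claim that the power of $\delta$ in Theorem~\ref{T1} or the exponent in Theorem~\ref{T2} is optimal. The constants in these two theorems are not explicit, since they depend on the constant in (A). A stability estimate for $q<1$ is not treated here.

\end{document}
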